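\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title[Rank one perturbations extending Volterra operators]
{Complete rank one perturbations of selfadjoint operators
as extensions of Volterra operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranov and Yakubovich proved that every compact selfadjoint operator with
simple spectrum and trivial kernel has a complete rank one perturbation, with
real spectrum and trivial kernel, whose adjoint is incomplete with infinite
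defect. We give a short proof in which the perturbation and its eigenvectors
are written down explicitly. No functional model is needed, and the only
analytic tool is Lagrange interpolation on a lacunary sequence. One more term
in the same formula gives their theorem on the failure of spectral synthesis.
\medskip

\noindent {\bf M.S.C.(2020):} Primary: 47A55; Secondary: 47A15, 47B07, 30E05.
\end{abstract}

\maketitle

\section{Introduction and main results}

A bounded operator $\LL$ on a Hilbert space $H$ is \emph{complete} if its root
vectors (eigenvectors included) span a dense subspace. For an invariant
subspace $\M$, let $\EE(\M)$ be the closed span of the root vectors of $\LL$
lying in $\M$. The operator \emph{admits spectral synthesis} if $\EE(\M)=\M$
for all such $\M$. A compact operator with spectrum $\{0\}$ is a
\emph{Volterra operator}. We write $ab^*$ for the operator
$f\mapsto\langle f,b\rangle a$.

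\subsection{Theorems of Hamburger and Nikolski}
Hamburger \cite{H} found a complete compact operator whose restriction to an
invariant subspace is a nonzero Volterra operator, and Nikolski \cite{N}
showed that every Volterra operator occurs as such a restriction. A simple
complete compact operator with trivial kernel and incomplete adjoint is due to
Deckard, Foia\c{s} and Pearcy \cite{DFP}. Baranov and Yakubovich \cite{BY}
discovered that these phenomena already occur at rank one distance from a
prescribed selfadjoint operator. Our aim is to give an elementary proof of
this fact.

\subsection{Main results}
Throughout, $\A$ is a compact selfadjoint operator with simple spectrum and
trivial kernel on an infinite-dimensional Hilbert space $H$. The first
statement is \cite[Theorem 1.3]{BY}.

\begin{theorem}\label{adjoint}
There are $a,b\in H$ such that $\LL=\A+ab^*$ has real spectrum,
$\ker\LL=\ker\LL^*=0$, the eigenvectors of $\LL$ are complete, and the root
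vectors of $\LL^*$ have an infinite-dimensional orthogonal complement.
\end{theorem}

The second is \cite[Theorem 1.5]{BY}.

\begin{theorem}\label{synthesis}
There are $a,b\in H$ such that $\LL=\A+ab^*$ has real spectrum,
$\ker\LL=\ker\LL^*=0$, both $\LL$ and $\LL^*$ have complete systems of
eigenvectors, and $\dim\big(\M\ominus\EE(\M)\big)=\infty$ for some
$\LL$-invariant subspace $\M$.
\end{theorem}

In \cite{BY}, Theorem \ref{adjoint} is obtained by passing to unbounded
inverses, modelling them in de Branges spaces, and constructing a suitable
space together with several auxiliary entire functions. Theorem
\ref{synthesis} is deduced there from a separate construction of Baranov,
Belov and Borichev \cite[Theorem 1.4]{BBB}. The closest work to ours is
Baranov's later treatment \cite[Theorem 2.6]{B}, which simplifies the theory
and covers normal operators and finite defects as well. There one first passes
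to a lacunary part of the spectrum, and then builds the examples by means of a
functional model in a Cauchy--de Branges space of entire functions.

\subsection{Our method: a triangular construction}
Take orthonormal eigenvectors $e_n$, $n\in\NN=\{1,2,\dots\}$, with
\begin{equation}\label{choice}
\A e_n=t_n^{-1}e_n,\qquad |t_{n+1}|\ge 4|t_n|.
\end{equation}
This is possible because the eigenvalues of $\A$ are nonzero and tend to zero.
We will show that Theorem \ref{adjoint} holds with
\begin{equation}\label{explicit}
a=\sum_{3\mid k}\frac{e_k}{t_k},\qquad
b=\sum_{3\nmid n}\frac{e_n}{t_n}
-\sum_{3\mid k}\ \prod_{3\mid m,\ m\ne k}\Big(1-\frac{t_k}{t_m}\Big)^{-1}e_k .
\end{equation}
The closed span of $e_3,e_6,\dots$ is invariant, and $\LL$ is a Volterra
operator on it. The incompleteness of $\LL^*$ and its infinite defect are then
automatic. The completeness of $\LL$ comes from the fact that there are twice
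as many $e_n$ outside this subspace as inside it.

Several ingredients are borrowed. The idea of extending a Volterra operator to
a complete one belongs to Hamburger and Nikolski. The passage to a lacunary
part of the spectrum is as in \cite[Lemma 6.1]{B}. Volterra rank one
perturbations are produced from the partial fraction expansion of the
reciprocal of an entire function in the proof of \cite[Theorem 1.7]{BY} and in
\cite{BY2}. Our Lemma \ref{unique} takes the place of \cite[Lemma 7.1]{BY},
for which a related result is attributed there to \cite[\S2]{N}; the
interpolation technique behind it is classical. What we add is that a single
rank one term can both create the Volterra operator and extend it to a complete
one. No result of the cited papers is used in the proofs.

\subsection{Organization of the paper}
\emph{Section 2} contains an interpolation formula and a uniqueness lemma.
The Volterra operator is constructed in \emph{Section 3}. Theorems
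\ref{adjoint} and \ref{synthesis} are proved in \emph{Sections 4} and
\emph{5}, respectively.

\section{Interpolation on a lacunary sequence}

Let $t_n$ be as in \eqref{choice}, and let $\Gamma_n$ be the circle
$|z|=2|t_n|$. For $E\subset\NN$ put
$$
P_E(z)=\prod_{m\in E}\Big(1-\frac z{t_m}\Big),\qquad
P_{E,m}=P_{E\setminus\{m\}},\qquad
n_E(r)=\#\{m\in E:\ |t_m|\le r\}.
$$
All these products are bounded in modulus by
$\Pi(z)=\prod_{m\in\NN}(1+|z/t_m|)<\infty$.

Suppose that $z\in\Gamma_n$, or that $z=t_n$ with $n\notin E$. For $m\in E$ we
have $|1-z/t_m|=|1-\varepsilon_m|\max(1,|z/t_m|)$, where $\varepsilon_m$ is
whichever of $z/t_m$ and $t_m/z$ has the smaller modulus. By \eqref{choice},
the numbers $|\varepsilon_m|$ are dominated by two copies of the progression
$\frac12,\frac18,\frac1{32},\dots$, one for $m\le n$ and one for $m>n$. Hence,
for such $z$,
\begin{equation}\label{size}
|P_E(z)|\asymp\prod_{m\in E}\max\Big(1,\Big|\frac z{t_m}\Big|\Big)
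=\exp\int_0^{|z|}\frac{n_E(r)}r\,dr,
\end{equation}
where $\asymp$ denotes two-sided bounds with absolute positive constants.

\begin{lemma}\label{lagrange}
Let $E\subset\NN$ be infinite. Then $\sum_{m\in E}|P_{E,m}(t_m)|^{-1}\le C_0$
for an absolute constant $C_0$. If $U$ is entire and
$\max_{\Gamma_n}|U/P_E|\to0$ as $n\to\infty$, then
\begin{equation}\label{interp}
U(z)=\sum_{m\in E}U(t_m)\,\frac{P_{E,m}(z)}{P_{E,m}(t_m)},\qquad z\in\BC.
\end{equation}
\end{lemma}

\begin{proof}
If $m$ is the $j$th element of $E$, then \eqref{size} gives
$|P_{E,m}(t_m)|\ge c\,4^{j-1}$ with an absolute $c>0$. This proves the first
claim. Formula \eqref{interp} is obvious at the zeros of $P_E$. For any other
$z$ and large $n$, the residue theorem gives
$$
\frac1{2\pi i}\int_{\Gamma_n}\frac{U(\zeta)\,d\zeta}{P_E(\zeta)(\zeta-z)}
=\frac{U(z)}{P_E(z)}
-\sum_{m\in E,\ m\le n}\frac{U(t_m)}{P_{E,m}(t_m)\,(1-z/t_m)} .
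$$
The integral tends to zero, and we obtain \eqref{interp}.
\end{proof}

\begin{lemma}\label{unique}
Let $J,K\subset\NN$ satisfy
\begin{equation}\label{excess}
n_J(r)-n_K(r)\to+\infty,\qquad r\to\infty.
\end{equation}
Let $U$ be an entire function such that $U/P_K$ is bounded on
$\bigcup_n\Gamma_n$ and $U(t_m)\to0$ as $m\to\infty$, $m\in J$. Then
$U\equiv0$.
\end{lemma}

\begin{proof}
Fix $p$ and put $E=\{m\in J:\ m\ge p\}$. We still have $n_E-n_K\to+\infty$, so
$\max_{\Gamma_n}|P_K/P_E|\to0$ by \eqref{size}. Thus Lemma \ref{lagrange}
applies to $U$ and $E$, and yields
$$
|U(z)|\le C_0\,\Pi(z)\sup_{m\in J,\ m\ge p}|U(t_m)|.
$$
Now let $p\to\infty$.
\end{proof}

\section{A Volterra perturbation and its resolvent}

For $E\subset\NN$, denote by $H_E$ the closed span of $\{e_m\}_{m\in E}$. Fix
an infinite set $K\subset\NN$ and write
$$
F=P_K,\qquad F_k=P_{K,k},\qquad \gamma_k=1/F_k(t_k),\qquad k\in K.
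$$
The numbers $\gamma_k$ are real and nonzero, and $\sum|\gamma_k|<\infty$ by
Lemma \ref{lagrange}. Let $u=\sum u_ke_k$ and $v=\sum v_ke_k$ be vectors in
$H_K$ with real coordinates satisfying
\begin{equation}\label{uv}
u_kv_k=-\gamma_k/t_k,\qquad k\in K.
\end{equation}
Define an operator on $H_K$ and an $H_K$-valued function by
$$
V=\A|_{H_K}+uv^*,\qquad x(z)=\sum_{k\in K}u_kF_k(z)\,e_k .
$$
Since $|F_k|\le\Pi$, the function $x$ is entire.

\begin{lemma}\label{volterra}
We have $(I-zV)x(z)=u$ for all $z\in\BC$, and $V$ is a Volterra operator.
\end{lemma}

\begin{proof}
By \eqref{size}, $\max_{\Gamma_n}|1/F|\to0$. So Lemma \ref{lagrange} with
$U=1$ gives $\sum\gamma_kF_k(z)=1$ and, at $z=0$, $\sum\gamma_k=1$. Therefore
$$
z\langle x(z),v\rangle=-\sum_{k\in K}\gamma_k\frac z{t_k}F_k(z)
=\sum_{k\in K}\gamma_k\big(F(z)-F_k(z)\big)=F(z)-1.
$$
Also $(I-z\A)x(z)=F(z)u$, and the first claim follows.

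Suppose that $y\in H_K$ and $(I-\bar zV^*)y=0$. Then
$\langle u,y\rangle=\langle(I-zV)x(z),y\rangle=0$, so $V^*y=\A y$ and
$(I-\bar z\A)y=0$. Hence $y$ is a multiple of some $e_k$, $k\in K$. As
$\langle u,y\rangle=0$ and $u_k\ne0$, we get $y=0$. Thus the compact operator
$V^*$ has no nonzero eigenvalues, and $\sigma(V)=\{0\}$.
\end{proof}

\begin{lemma}\label{complete}
Let $J\subset\NN\setminus K$ satisfy \eqref{excess}. Then the vectors
$f_n=e_n+x(t_n)$, $n\in J$, are complete in $H_K\oplus H_J$.
\end{lemma}

\begin{proof}
Let $y\in H_K\oplus H_J$ be orthogonal to all $f_n$, and put
$U(z)=\langle x(z),y\rangle$. Then
$$
U(t_n)=-\langle e_n,y\rangle\quad(n\in J),\qquad
U(t_k)=u_kF_k(t_k)\langle e_k,y\rangle\quad(k\in K).
$$
In particular, $U(t_n)\to0$ along $J$. On each circle $\Gamma_n$ we have
$|1-z/t_k|\ge\frac12$ for all $k$, so $|F_k|\le2|F|$ and
$|U|\le2\|u\|\,\|y\|\,|F|$ there. By Lemma \ref{unique}, $U\equiv0$. The two
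displayed formulas now give $y=0$.
\end{proof}

\section{Noncomplete adjoints. Proof of Theorem \ref{adjoint}}

\begin{proof}[Proof of Theorem \ref{adjoint}]
Let $K=3\NN$ and $J=\NN\setminus K$, so that \eqref{excess} holds. Put
\begin{equation}\label{data}
u=\sum_{k\in K}\frac{e_k}{t_k},\qquad v=-\sum_{k\in K}\gamma_ke_k,\qquad
w=\sum_{n\in J}\frac{e_n}{t_n}.
\end{equation}
Then \eqref{uv} holds. Let $\LL=\A+ab^*$ with $a=u$ and $b=v+w$; these are the
vectors \eqref{explicit}. Note that $H_K$ is $\LL$-invariant and
$\LL|_{H_K}=V$.
\smallskip

\emph{Step 1: the kernels.}
Neither $a$ nor $b$ lies in $\Ran\A$, since a preimage would have infinitely
many coordinates equal to $1$. If $\A f+\langle f,b\rangle a=0$, it follows
that $\langle f,b\rangle=0$, and then $f=0$. Thus $\ker\LL=0$, and likewise
$\ker\LL^*=0$.
\smallskip

\emph{Step 2: completeness of $\LL$.}
For $n\in J$ we have $\langle e_n,b\rangle=1/t_n$, so $(I-t_n\LL)e_n=-u$. By
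Lemma \ref{volterra}, $(I-t_n\LL)x(t_n)=u$. Adding these equalities, we see
that $f_n$ is an eigenvector of $\LL$. By Lemma \ref{complete}, the $f_n$ span
$H_K\oplus H_J$. The orthogonal complement of this space is spanned by
eigenvectors of $\A$. They are orthogonal to $b$, and so are eigenvectors of
$\LL$ as well.
\smallskip

\emph{Step 3: the root vectors of $\LL^*$.}
For $\lambda\ne0$ and $m\in\NN$, Lemma \ref{volterra} gives
$(\LL-\lambda I)^mH_K=H_K$, whence $\ker(\LL^*-\bar\lambda I)^m\perp H_K$.
Since $\ker\LL^*=0$, every root vector of $\LL^*$ is orthogonal to the
infinite-dimensional space $H_K$. Finally, $\LL^*=\A$ on $H_K^\perp$, because
$a\in H_K$. So all eigenvalues of the compact operator $\LL^*$ are real, and
$\LL$ has real spectrum.
\end{proof}

\section{Failure of spectral synthesis. Proof of Theorem \ref{synthesis}}

We now extend $V$ and $V^*$ simultaneously.

\begin{proof}[Proof of Theorem \ref{synthesis}]
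Let $K=5\NN$. Let $J_1$ consist of the $n\equiv1,2\pmod5$, and $J_2$ of the
$n\equiv3,4\pmod5$. Both sets satisfy \eqref{excess}. Define $u$ and $v$ by
\eqref{data} with this $K$, and put
$$
w_i=\sum_{n\in J_i}\frac{e_n}{t_n},\qquad \LL=\A+(u+w_2)(v+w_1)^* .
$$
As in Step 1 above, $\ker\LL=\ker\LL^*=0$.

The space $H'=(H_K\oplus H_{J_1})^\perp$ contains $w_2$, and $\LL=\A$ on $H'$.
So $H'$ is spanned by eigenvectors of $\LL$. Let $n\in J_1$. By the
computation in Step 2, $f_n$ is an eigenvector of $\A+u(v+w_1)^*$ with
eigenvalue $1/t_n$. This operator differs from $\LL$ by an operator with range
in $H'$, so $(I-t_n\LL)f_n\in H'$. Since the eigenvalue $1/t_n$ of $\A$ is
simple and $e_n\perp H'$, the operator $I-t_n\LL$ is invertible on $H'$. Hence
$f_n+g_n$ is an eigenvector of $\LL$ for some $g_n\in H'$. By Lemma
\ref{complete}, these vectors together with $H'$ span $H$.

The only property of $u$ and $v$ used here is \eqref{uv}, which is symmetric.
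Exchanging $u$ with $v$ and $J_1$ with $J_2$, we conclude that the
eigenvectors of $\LL^*=\A+(v+w_1)(u+w_2)^*$ are complete too.

With respect to $H=H'\oplus H_K\oplus H_{J_1}$, the operator $\LL$ is upper
triangular, with diagonal blocks $\A|_{H'}$, $V$ and $\A|_{H_{J_1}}$. Thus
$\sigma(\LL)\subset\sigma(\A)$ is real, and $\M=H'\oplus H_K$ is invariant. A
root vector of $\LL$ in $\M$ belongs to a nonzero eigenvalue. Since $\LL$
induces the Volterra operator $V$ on $\M/H'$, this vector lies in $H'$.
Therefore $\EE(\M)=H'$ and $\M\ominus\EE(\M)=H_K$.
\end{proof}

\begin{remarks}
1. The unbounded form of Theorem \ref{adjoint}, which is
\cite[Theorem 4.2]{BY}, follows by inversion. Let $\widetilde\A$ be a cyclic
selfadjoint operator with discrete spectrum not containing $0$, and construct
$\LL=\A+ab^*$ for $\A=\widetilde\A^{-1}$ as in Section 4. In the notation of
\cite{BY}, $(\LL^*)^{-1}$ is the singular perturbation of $\widetilde\A$ with
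the real data $(\widetilde\A b,\widetilde\A a,-1)$. The first two entries do
not belong to $H$, since $a,b\notin\Ran\A$. This perturbation has real
spectrum and is incomplete with infinite defect, while its adjoint $\LL^{-1}$
is injective and complete.
\smallskip

2. Section 2 does not use the fact that the $t_n$ are real. If $\A$ is only
assumed normal, replace \eqref{uv} by $u_k\bar v_k=-\gamma_k/t_k$ and
conjugate the coordinates of $v$, $w$ and $w_1$. The same proofs then give
both theorems, with $\sigma(\LL)\subset\sigma(\A)$ in place of real spectrum.
This recovers the case of infinite defect in \cite[Theorem 2.6]{B}.
\smallskip

3. In our examples every eigenvalue of $\LL$ is an eigenvalue of $\A$, whereas
the constructions in \cite{BY} move all the eigenvalues. The theorems impose
no condition of this kind, and it is this freedom that allows $\LL$ to be
triangular.
\end{remarks}

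\end{document}
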